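\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{re}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Isocapacitary regions and positive mass]
{Isocapacitary regions in asymptotically flat manifolds with positive ADM mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$, $n\geq3$, be asymptotically flat with positive ADM mass. We prove that for every large volume exactly one region minimizes the capacity, and that the boundaries of these regions foliate the end. This establishes the capacitary counterparts, proposed by Jauregui, of the theorems on constant mean curvature foliations and large isoperimetric regions. The scalar curvature is only assumed to be integrable. The minimizers are located by a version of Yu's fill-in argument.
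\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a smooth, complete, connected Riemannian manifold of dimension $n\geq3$ with compact, possibly empty, boundary. We call it asymptotically flat if its scalar curvature $R_g$ is integrable and the complement of a compact set has a chart onto $\R^n\setminus\overline{B_1}$ in which
\begin{equation}\label{decay}
g=\delta+h,\qquad |\partial^jh|\leq C|x|^{-\tau-j}\quad(j=0,1,2),\qquad \tau>\tfrac{n-2}{2}.
\end{equation}
With $\omega=|S^{n-1}|$, the ADM mass is
\[
m=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{|x|=r}(\partial_ih_{ij}-\partial_jh_{ii})\nu^j.
\]
We write $M_r(z)$ for the compact part of $M$ cut off by the sphere $\{|x-z|=r\}$, and $M_r=M_r(0)$.

Huisken and Yau \cite{HY} discovered that an end asymptotic to Schwarzschild with $m>0$ is foliated by stable constant mean curvature (CMC) spheres, which define a center of mass. The foliation was constructed for general asymptotics by Nerz \cite{Nerz} when $n=3$ and by Eichmair and Koerber \cite{EK} when $n\geq3$, under pointwise conditions on $R_g$. In the asymptotically Schwarzschild case, Eichmair and Metzger \cite{EM} identified the leaves with the large isoperimetric surfaces. For general asymptotics we have the following result of Chodosh, Eichmair, Shi and Yu \cite{CESY} and of Yu \cite{Yu}.

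\begin{thm}\label{known}
Let $(M^3,g)$ be asymptotically flat with $m>0$, and let $R_g\geq0$ or $R_g=O(|x|^{-5/2-\tau})$. For each large volume there is exactly one isoperimetric region, and it is enclosed by a leaf of the CMC foliation.
\end{thm}

Jauregui \cite{J} proposed to develop this theory with capacity in place of area. Let $\D$ be the completion of $C_c^\infty(M)$ for the energy $\E_g(u)=\int_M|\nabla u|^2$, with no condition on $\partial M$. By the Sobolev inequality, $\D\subset L^{2n/(n-2)}$. The capacity of a compact set $K$ is
\[
\capa(K)=\inf\{\E_g(u):u\in C_c^\infty(M),\ u\geq1\text{ on }K\}.
\]
It is the energy of the potential $u_K\in\D$, which takes values in $[0,1]$, is harmonic off $K$, and equals $1$ on $K$ outside a set of zero capacity.

\begin{defn}
A compact set is an isocapacitary region if it has the least capacity among compact sets of its volume. A smooth compact domain $K\supset\partial M$ is a critical capacitor if $|\nabla u_K|$ is constant on its topological boundary $\partial K$.
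\end{defn}

The second condition is the Euler--Lagrange equation of the first. In $\R^n$ it characterizes balls, by a theorem of Reichel \cite{Rei}. Jauregui defined a mass from the deficit in the isocapacitary inequality. For $n=3$ and $R_g\geq0$, it was identified with the ADM mass by Benatti, Fogagnolo and Mazzieri \cite{BFM}; see also \cite{Ben}. He further conjectured that the results on CMC surfaces and isoperimetric regions have counterparts for capacity. The closest work we know is that of Fall, Minlend and Ratzkin \cite{FMR}. They constructed a foliation by critical capacitors for metrics that are rotationally symmetric to leading order.

We first construct and characterize such a foliation under \eqref{decay} alone. Recall that $g$ satisfies the Regge--Teitelboim conditions if
\begin{equation}\label{RT}
|\partial^j(h(x)-h(-x))|\leq C|x|^{-\tau-1-j}\ \ (j\leq2),\qquad |x|\,(R_g(x)-R_g(-x))\in L^1.
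\end{equation}
If also $m\neq0$, the Hamiltonian center of mass $\mathcal C\in\R^n$ is defined by
\[
\mathcal C^l=\frac1{2(n-1)\omega m}\lim_{r\to\infty}\int_{|x|=r}\big[x^l(\partial_ih_{ij}-\partial_jh_{ii})\nu^j-h_{il}\nu^i+h_{ii}\nu^l\big].
\]

\begin{thm}\label{foliation}
Let $(M^n,g)$ be asymptotically flat with $m\neq0$. There is an increasing family of critical capacitors $\{\Omega_\rho\}_{\rho>\rho_*}$ with the following properties.
\begin{enumerate}
\item[(i)] The hypersurfaces $\partial\Omega_\rho$ foliate the complement of a compact set, and $\rho^{-1}\partial\Omega_\rho$ converges in $C^1$ to the centered unit sphere.
\item[(ii)] For each $\theta\in(0,1)$ there is $r_\theta$ such that every critical capacitor $K$ with $M_{\theta r}\subset K\subset M_r$ for some $r\geq r_\theta$ belongs to the family.
\item[(iii)] If \eqref{RT} holds, the Euclidean barycenters of $\partial\Omega_\rho$ converge to $\mathcal C$.
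\end{enumerate}
\end{thm}

Our main result is the counterpart of Theorem \ref{known}, in every dimension.

\begin{thm}\label{mainthm}
Let $(M^n,g)$ be asymptotically flat with $m>0$. If $\rho$ is sufficiently large, then every compact set $K\subset M$ with $|K|=|\Omega_\rho|$ satisfies
\[
\capa(K)\geq\capa(\Omega_\rho).
\]
Equality holds only if $K$ is the union of $\Omega_\rho$ and a set of zero capacity.
\end{thm}

\begin{cor}
If $m>0$, isocapacitary regions of all large volumes exist. Up to sets of zero capacity they are unique, smooth and nested, and they exhaust $M$.
\end{cor}

\begin{re}
Neither theorem needs a sign or extra decay of $R_g$, and (ii) assumes no stability and no connectedness. We do not know whether the bound on the ratio of the radii in (ii) can be dropped for connected $K$. Theorem \ref{mainthm} fails in $\R^n$, where balls can be translated. It also fails whenever $m<0$: by \eqref{leafcap}, distant balls then do better than $\Omega_\rho$.
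\end{re}

The main difficulty is that a minimizer might be off center, with a boundary running through the part of $M$ about which nothing is known. We deal with this by the idea of \cite{Yu}. There the interior of a large sphere is replaced by an almost Euclidean fill-in, and a conformal deformation lowers the mass. An off-center minimizer then violates the sharp inequality of the new metric. Yu uses the sharp isoperimetric inequality of \cite{JL,CESY}, which requires $n=3$ and nonnegative scalar curvature. We instead deform away all of the mass. The new metric is uniformly close to $\delta$, and the inequality we need for it can be deduced from a theorem of Fusco and Julin \cite{FJ}.

In Section 2 we construct the comparison metric and prove its sharp inequality. The foliation is built in Section 3, and its uniqueness is proved in Section 4. Section 5 contains the proof of the main theorem.

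\section{Filling in the end and conformal deformation}
After lowering $\tau$, we assume throughout that $\frac{n-2}2<\tau<\frac{n-1}2$. In particular $\tau<n-2$. Put
\[
\kappa=(n-2)\omega,\qquad I(v)=\omega\Big(\frac{nv}\omega\Big)^{\frac{n-1}n},\qquad c_0(v)=\kappa\Big(\frac{nv}\omega\Big)^{\frac{n-2}n}.
\]
Thus $I(v)$ and $c_0(v)$ are the perimeter and the capacity of a Euclidean ball of volume $v$. The potential of the unit ball is $U_0(y)=\min\{1,|y|^{2-n}\}$. Let $Lk=\partial_i\partial_jk_{ij}-\Delta\tr k$ be the linearized scalar curvature at $\delta$.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $\sigma\geq4$ we remove $M_\sigma$ and fill in a ball, using the metric
\[
g_\sigma=\delta+h_\sigma\ \text{ on }\R^n,\qquad h_\sigma=\chi(|x|/\sigma)h.
\]
Since $R_g=Lh+O(|x|^{-2-2\tau})$ and $2+2\tau>n$, we have
\begin{equation}\label{total}
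Lh_\sigma\in L^1(\R^n),\qquad\int_{\R^n}Lh_\sigma=2(n-1)\omega m.
\end{equation}
Next set
\[
d=(\sigma^2+|x|^2)^{1/2},\qquad f=-\frac m{n-2}\,d^{2-n},\qquad \hat g=e^{2f}g_\sigma=\delta+k.
\]
Then $k-h_\sigma-2f\delta=O(d^{-2\tau})$, with the corresponding bounds for two derivatives. Also $L(2f\delta)=-2(n-1)\Delta f$ is integrable, and $\int\Delta f=\omega m$. Hence
\begin{equation}\label{zero}
|\partial^jk|\leq Cd^{-\tau-j}\ \ (j\leq2),\qquad Lk\in L^1,\qquad\int_{\R^n}Lk=0,
\end{equation}
with $C$ independent of $\sigma$.

We use the following theorem of Fusco and Julin \cite[Theorem 1.1]{FJ}. Let $E\subset\R^n$ have finite perimeter $P(E)$, outer normal $\nu$ and volume $|B_s|$, and let $D=P(E)-P(B_s)$. Then there is a ball $B=B_s(z)$ such that, with $t=|x-z|$ and $e=\nabla t$,
\begin{equation}\label{FJ}
s^{-n-1}|E\triangle B|^2+\int_{\partial^*E}|\nu-e|^2\leq C(n)D.
\end{equation}

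\begin{lm}\label{isop}
Fix $\sigma$ sufficiently large. Bounded sets $E\subset\R^n$ of finite perimeter and $\hat g$-volume $v$ satisfy
\[
P_{\hat g}(E)\geq I(v)-o(v^{1/n})\qquad\text{as }v\to\infty,
\]
uniformly in $E$.
\end{lm}

\begin{proof}
We keep the notation of \eqref{FJ}. Integrals are Euclidean, and constants $C$ do not depend on $\sigma$ or $E$. All errors will be measured by
\[
\mathcal R=\sigma^{-\tau}D+s^{\frac{n-1}2-\tau}D^{\frac12}+s^{n-1-2\tau}.
\]

\textbf{Step 1: boundary integrals.} Write $1=\frac12|\nu-e|^2+e\cdot\nu$. By the divergence theorem and rearrangement,
\[
\int_{\partial^*E}d^{-2\tau}\leq C\sigma^{-2\tau}D+C\int_E\big(|x|^{-1-2\tau}+t^{-1-2\tau}\big)\leq C\sigma^{-2\tau}D+Cs^{n-1-2\tau}.
\]
With \eqref{FJ} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{bdry}
\int_{\partial^*E}\big(d^{-2\tau}+d^{-\tau}|\nu-e|\big)\leq C\mathcal R.
\end{equation}

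\textbf{Step 2: volume integrals.} We claim that
\begin{equation}\label{bulk}
J:=\int_{E\triangle B}d^{-1-\tau}\leq C\mathcal R,\qquad J':=\int_{E\triangle B}d^{-\tau}\Big(\frac1t+\frac1s\Big)\leq C\mathcal R.
\end{equation}
The field $X=d^{-1-\tau}(x-(x\cdot e)e)$ satisfies
\[
X\cdot e=0,\qquad|X|\leq d^{-\tau},\qquad\dv X\geq(n-2-\tau)d^{-1-\tau}-(n-1)d^{-\tau}t^{-1}.
\]
Integrate $\dv X$ over $E\setminus B$ and over $B\setminus E$. There is no flux through $\partial B$, so \eqref{bdry} yields $J\leq C\mathcal R+CJ'$. On the other hand, $|E|=|B|$ implies
\[
\int_{E\triangle B}\Big|\frac1t-\frac1s\Big|=\int_B\frac1t-\int_E\frac1t=\frac1{n-1}\Big(P(B)-\int_{\partial^*E}e\cdot\nu\Big)\leq CD.
\]
Treating $\{d\leq\eta s\}$ and $\{d>\eta s\}$ separately, we obtain
\[
J'\leq C\sigma^{-\tau}D+2\eta J+2\eta^{-\tau}s^{-1-\tau}|E\triangle B|.
\]
A small fixed $\eta$ and \eqref{FJ} now give \eqref{bulk}.

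\textbf{Step 3: comparison with $B$.} Let $q=\frac12(\tr k-k(e,e))$. The density of $\hat g$-area on $\partial^*E$ is $1+q\,e\cdot\nu+O(d^{-2\tau}+d^{-\tau}|\nu-e|)$. Moreover $|\dv(qe)|\leq C(d^{-1-\tau}+d^{-\tau}t^{-1})$. By \eqref{bdry} and \eqref{bulk},
\[
P_{\hat g}(E)=P(B)+D+\int_{\partial B}q+O(\mathcal R),\qquad v=|B|+\frac12\int_B\tr k+O(s\mathcal R).
\]
Since $I$ is concave and $I'(|B|)=(n-1)/s$,
\[
P_{\hat g}(E)-I(v)\geq D-C\mathcal R+\Big(\int_{\partial B}q-\frac{n-1}{2s}\int_B\tr k\Big).
\]
Choose $\sigma$ with $C\sigma^{-\tau}\leq\frac12$. Then $D-C\mathcal R\geq-Cs^{n-1-2\tau}=o(s)$. Two integrations by parts show that the term in parentheses equals $-\frac1{4s}\int\Theta\,Lk$, where $\Theta=(s^2-t^2)_+$. By \eqref{zero} we may subtract $\Theta(0)$ from $\Theta$. So the absolute value of this term is at most
\[
\frac s2\int\min\{|x|/s,1\}\,|Lk|=o(s).
\]
As $s$ is comparable to $v^{1/n}$, the lemma follows.
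\end{proof}

When $m>0$, we extend $f$ from $\{|x|\geq\sigma\}$ to a smooth nonpositive function on $M$ and put $\tilde g=e^{2f}g$. This metric agrees with $\hat g$ outside $M_\sigma$.

\begin{cor}[Sharp isocapacitary inequality for $\tilde g$]\label{sharp}
If $u\in\D$ and $u\geq1$ on a set of $\tilde g$-volume $v$, then
\[
\E_{\tilde g}(u)\geq c_0(v)-o(1)\qquad\text{as }v\to\infty.
\]
\end{cor}

\begin{proof}
Passing from $E\subset M$ to $E\setminus M_\sigma\subset\R^n$ changes the volume by $O(1)$ and increases the perimeter by at most $O(1)$. Thus Lemma \ref{isop} also holds in $(M,\tilde g)$. The rest is the classical level set argument \cite{Maz}. By approximation we may assume $u\in C_c^\infty(M)$. Let $V(t)=|\{u>t\}|_{\tilde g}$. For almost every $t\in(0,1)$,
\[
\big(1-o(v^{\frac{2-n}n})\big)I(V(t))^2\leq P_{\tilde g}(\{u>t\})^2\leq-V'(t)\int_{\{u=t\}}|\nabla u|.
\]
Divide by $I(V(t))^2$, take square roots and integrate in $t$. The Cauchy--Schwarz inequality gives $1-o(v^{\frac{2-n}n})\leq\E_{\tilde g}(u)\int_v^\infty I^{-2}=\E_{\tilde g}(u)/c_0(v)$.
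\end{proof}

\section{Construction of the foliation}
We use Lyapunov--Schmidt reduction, as in \cite{FMR,EK}. As in \cite{EK}, the leading term is expressed through the scalar curvature by an integration by parts.

Let $S=\partial B_1$. Fix $\theta\in(0,\frac12]$, on which constants may now depend, and fix $\alpha\in(0,1)$ and $a>1$ with
\begin{equation}\label{alpha}
(2-\alpha)\tau>n-2,\qquad a^{n-2}=\tfrac32.
\end{equation}
Let $Y$ be the space of symmetric $2$-tensors on $\{|y|\geq1\}$ with finite $C^{0,\alpha}$ norm. For $\gamma\in Y$ near $\delta$, let $U_\gamma$ be the $\gamma$-potential of $B_1$, and let $N(\gamma)$ be the restriction of $|\nabla U_\gamma|_\gamma$ to $S$. The function $v=U_\gamma-U_0$ vanishes on $S$ and solves
\[
\Delta v=\dv F,\qquad F=\big(\mathrm{Id}-\sqrt{\det\gamma}\,\gamma^{-1}\big)\nabla(U_0+v).
\]
By the energy and Schauder estimates, the solution map $F\mapsto\nabla v$ is bounded on $L^2\cap C^{0,\alpha}$. A Neumann series shows that $N:Y\to C^{0,\alpha}(S)$ and the energy of $U_\gamma$ are smooth near $\delta$.

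Choose a cutoff $\zeta$ that equals $1$ near $1$ and is supported in $(0,a)$. For small $\psi\in C^{1,\alpha}(S)$, the map
\[
\Phi_\psi(y)=y+\zeta(|y|)\,\psi(y/|y|)\,y/|y|
\]
takes $S$ to the radial graph of $\psi$. If $\psi$ is a spherical harmonic of degree $l$, the Euclidean potential of this graph is $|y|^{2-n}+(n-2)\psi|y|^{2-n-l}$ to first order. Hence the derivative $\mathcal L$ of $\psi\mapsto N(\Phi_\psi^*\delta)$ at $0$ multiplies such a harmonic by $(n-2)(l-1)$. In other words
\[
\mathcal L=(n-2)(\mathcal T-(n-1)),
\]
where the isomorphism $\mathcal T:C^{1,\alpha}(S)\to C^{0,\alpha}(S)$ is the exterior Dirichlet-to-Neumann map. So $\mathcal L$ is Fredholm, and the linear functions form its kernel and cokernel. Write $(\Pi\phi)\cdot y$ for the $L^2$ projection of $\phi$ onto the linear functions, and put $\Lambda_1(k)=\Pi\,DN(\delta)k\in\R^n$.

\begin{lm}\label{LS}
Let $k$ be a symmetric $2$-tensor on $\{|y|\geq1-\theta/2\}$ with $\|k\|_{C^2}\leq\eps\ll1$. The equation
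\begin{equation}\label{reduced}
N(\Phi_\psi^*(\delta+k))=\mu+\Lambda\cdot y,\qquad\psi\perp1,y^1,\dots,y^n,
\end{equation}
has a unique solution $(\psi,\mu,\Lambda)$ in a fixed neighborhood of $(0,n-2,0)$ in $C^{1,\alpha}(S)\times\R\times\R^n$. It satisfies
\[
\|\psi\|_{C^{1,\alpha}}\leq C\eps,\qquad\Lambda=\Lambda_1(k)+O(\eps^2).
\]
Suppose $k$ depends on a parameter, with derivative $\dot k$ continuous in the sup norm and $\|\dot k\|_{C^1}\leq\eps'$. Then the solution is $C^1$ in the parameter, and
\begin{equation}\label{dot}
\|\dot\psi\|_{C^{1,\alpha}}\leq C\eps',\qquad\dot\Lambda=\Lambda_1(\dot k)+O(\eps^{1-\alpha}\eps').
\end{equation}
\end{lm}

\begin{proof}
The tensors $(\partial k)\circ\Phi_\psi$ and $\dot k\circ\Phi_\psi$ are bounded in $C^1$ and vary continuously in $C^0$. By interpolation they vary continuously in $C^{0,\alpha}$. Thus $\gamma=\Phi_\psi^*(\delta+k)\in Y$ is a $C^1$ function of $\psi$ and the parameter. As a function of $\psi$, it differs from $\Phi_\psi^*\delta$ by $O(\eps)$ in $C^1$. The map $(\psi,\mu,\Lambda)\mapsto\mathcal L\psi-\mu-\Lambda\cdot y$ is an isomorphism on the constrained space. The implicit function theorem gives the solution and the bounds for $\psi$ and $\dot\psi$.

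Let $A$ be the derivative of $\psi\mapsto\Phi_\psi^*\delta$ at $0$. Interpolation gives $\|\dot k\circ\Phi_\psi-\dot k\|_{C^{0,\alpha}}\leq C\eps'\eps^{1-\alpha}$. Therefore, in $Y$,
\[
\gamma=\delta+k+A\psi+O(\eps^2),\qquad\dot\gamma=\dot k+A\dot\psi+O(\eps^{1-\alpha}\eps').
\]
Now use $\Lambda=\Pi N(\gamma)$, $DN(\gamma)=DN(\delta)+O(\eps)$ and $\Pi\,DN(\delta)A=\Pi\mathcal L=0$.
\end{proof}

The effect of the mass is described by the $C^{1,1}$ function
\begin{equation}\label{G}
G(y)=\begin{cases}n-1-(n-2)|y|^2,&|y|\leq1,\\ |y|^{4-2n},&|y|\geq1.\end{cases}
\end{equation}
For a bounded tensor $k$ on $\R^n$, let $\ell(k)$ be the derivative at $t=0$ of $\capa_{\delta+tk}(\overline{B_1})-(n-2)^2|B_1|_{\delta+tk}$.

\begin{lm}\label{linear}
If $k$ is smooth on $\R^n$ and decays as in \eqref{decay}, then
\[
\ell(k)=-\frac{n-2}{4(n-1)}\int_{\R^n}G\,Lk,\qquad\Lambda_1(k)^j=\frac n{2\kappa}\,\ell(\partial_jk).
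\]
\end{lm}

\begin{proof}
We have $\ell(k)=\int\langle T,k\rangle$, where $T=-\frac12(n-2)^2\delta$ in $B_1$ and $T=\frac12|\nabla U_0|^2\delta-dU_0\otimes dU_0$ outside. Comparing radial and tangential components, we find $T=-\frac{n-2}{4(n-1)}(\nabla^2G-\Delta G\,\delta)$. Integration by parts gives the first formula.

Now translate $B_1$ in the direction $e_j$ in the metric $\delta+tk$. By Hadamard's formula, the derivative of $\capa-(n-2)^2|\cdot|$ is
\[
\int_S\big(N(\delta+tk)^2-(n-2)^2\big)\langle e_j,\nu\rangle=\frac{2\kappa}n\,t\,\Lambda_1(k)^j+O(t^2).
\]
Translating the metric instead of the ball shows that the same derivative is $t\,\ell(\partial_jk)+O(t^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{foliation} (i) and (iii)]
Consider the fill-in $g_4=\delta+h_4$ and the density $\vartheta=Lh_4/(2(n-1)\omega)$. By \eqref{total}, $\vartheta\in L^1$ and $\int\vartheta=m$. For $|\xi|\leq1-\theta$ and large $\rho$, apply Lemma \ref{LS} to
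\[
k_{\xi,\rho}(y)=h_4(\rho(\xi+y)).
\]
For the parameters $\xi$ and $\log\rho$ we may take $\eps=\eps'=C\rho^{-\tau}$. Lemma \ref{linear} gives
\begin{equation}\label{ell}
\ell(k_{\xi,\rho})=-\frac\kappa2\rho^{2-n}G_\rho(\xi),\qquad\Lambda_1(k_{\xi,\rho})=-\frac n4\rho^{2-n}\nabla G_\rho(\xi),
\end{equation}
where $G_\rho(\xi)=\int G(\xi-x/\rho)\vartheta(x)\,dx$. The function $(1+|y|)|\nabla^2G|$ is bounded. By dominated convergence, $G_\rho\to mG$ in $C^2$ and $\rho\partial_\rho\nabla G_\rho\to0$, uniformly for $|\xi|\leq1-\theta$. This is why integrability of $R_g$ suffices. By \eqref{alpha} the errors in Lemma \ref{LS} are $o(\rho^{2-n})$. So
\begin{equation}\label{Lambda}
\rho^{n-2}\Lambda(\xi,\rho)=\frac{n(n-2)}2\,m\,\xi+o(1),
\end{equation}
and the derivatives of the error in $\xi$ and $\log\rho$ are also $o(1)$.

Since $m\neq0$, the map $\Lambda(\cdot,\rho)$ has exactly one zero $\xi(\rho)$ in $\{|\xi|\leq1-\theta\}$. Moreover $\xi(\rho)\to0$ and $\rho\xi'(\rho)\to0$. Let $\psi_\rho$ be the corresponding solution of \eqref{reduced}, and let $\Omega_\rho\subset M$ be the region enclosed by
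\[
\big\{\rho\big(\xi(\rho)+(1+\psi_\rho(y))y\big):y\in S\big\}.
\]
By uniqueness, $\Omega_\rho$ does not depend on $\theta$ for large $\rho$. The gradient of its potential has constant nonzero length on $\partial\Omega_\rho$. Such a $C^{1,\alpha}$ free boundary is smooth, by the hodograph transform \cite{KN} and Schauder estimates. The $\rho$-derivative of the parametrization and the unit normal are both $y+o(1)$. This proves (i).

Now assume \eqref{RT}. The odd part $\vartheta^o$ of $\vartheta$ differs from that of $R_g/(2(n-1)\omega)$ by $O(|x|^{-3-2\tau})$, so $|x|\vartheta^o\in L^1$. The divergence theorem gives $m\,\mathcal C=\int x\,\vartheta^o$. Since $\nabla G(y)=-2(n-2)\min\{1,|y|^{2-2n}\}\,y$, dominated convergence yields
\[
\rho\nabla G_\rho(0)\to2(n-2)m\,\mathcal C.
\]
Split $k_{0,\rho}=k^e+k^o$ into even and odd parts. By symmetry and uniqueness, the solution of \eqref{reduced} for $k^e$ has an even graph function $\psi^e$ and $\Lambda=0$. Likewise $\Lambda_1(k^e)=0$. Apply \eqref{dot} along $k^e+tk^o$, with $\eps'=C\rho^{-\tau-1}$. Together with \eqref{ell} and \eqref{alpha}, it gives
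\[
\rho^{n-1}\Lambda(0,\rho)\to-\frac{n(n-2)}2\,m\,\mathcal C.
\]
The differentiated form of \eqref{Lambda} now shows that $\rho\xi(\rho)\to\mathcal C$. Finally, \eqref{dot} gives $\|\psi_\rho-\psi^e\|_{C^1}=O(\rho^{-\tau-1})$. Hence the barycenter of $\partial\Omega_\rho$ is $\rho\xi(\rho)+O(\rho^{-\tau})$.
\end{proof}

\begin{lm}\label{profile}
The relation $c(|\Omega_\rho|)=\capa(\Omega_\rho)$ defines a $C^1$ function $c$ for large volumes. As $v\to\infty$, we have $c'(v)/c_0'(v)\to1$ and
\begin{equation}\label{leafcap}
c(v)=c_0(v)-\frac\kappa2\,m\,G(0)+o(1).
\end{equation}
\end{lm}

\begin{proof}
By the preceding proof, $\frac d{d\rho}|\Omega_\rho|=(1+o(1))\omega\rho^{n-1}$. The number $\rho^{2-n}\capa(\Omega_\rho)$ is the energy of $U_\gamma$, where $\gamma-\delta$ and $\rho\frac{d}{d\rho}\gamma$ are $O(\rho^{-\tau})$ in $Y$. This gives the claim about $c'$.

Let $k=k_{\xi(\rho),\rho}$. Then $\int_{B_2}|k|^j=O(\rho^{-j\tau})$ for $j=1,2$, and the fill-in changes volumes by $O(1)$. Thus $\rho^{-n}|\Omega_\rho|=\omega/n+O(\rho^{-\tau})$. We expand capacity and volume to first order. The terms linear in $\psi_\rho$ vanish because $\int_S\psi_\rho=0$. Since $c_0'(\omega/n)=(n-2)^2$, we get
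\[
\rho^{2-n}\big(\capa(\Omega_\rho)-c_0(|\Omega_\rho|)\big)=\ell(k)+O(\rho^{-2\tau}).
\]
Now \eqref{leafcap} follows from \eqref{ell}.
\end{proof}

\section{Uniqueness of critical capacitors}
In this section $m\neq0$. For later use we allow boundaries that are not known to be smooth.

\begin{defn}\label{weak}
Let $u\in\D$ be continuous, with $0\leq u\leq1$, and harmonic off $K=\{u=1\}$. Put $w=1-u$. We call $u$ a weak solution with slope $\mu$ if the following holds whenever $p\in\partial K$ and $\phi$ is $C^1$ near $p$, with $\phi(p)=0$ and $\nabla\phi(p)\neq0$. If $\phi\leq w$ near $p$, then $|\nabla\phi(p)|\leq\mu$. If $w\leq\phi_+$ near $p$, then $|\nabla\phi(p)|\geq\mu$.
\end{defn}

The potential of a critical capacitor is a weak solution. The next lemma is proved by sliding a continuous family of barriers, a method used for free boundaries by Caffarelli \cite{Caf}.

\begin{lm}\label{trap}
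Let $\rho_i\to\infty$, $\mu_i\to n-2$ and $|\xi|<1$. Let $u_i$ be weak solutions with slopes $\mu_i/\rho_i$ such that $K_i=\{u_i=1\}$ satisfies
\[
M_{(1-o(1))\rho_i}(\rho_i\xi)\subset K_i\subset M_{(1+o(1))\rho_i}(\rho_i\xi).
\]
Then $K_i$ belongs to the family $\{\Omega_\rho\}$ for large $i$.
\end{lm}

\begin{proof}
Choose $\theta$ with $|\xi|<1-\theta$. We work in the coordinate $y=x/\rho_i-\xi$ with the metrics $\rho_i^{-2}g$, which tend to $\delta$ in $C^2(\{|y|\geq1-\theta/2\})$. Comparison with the potentials of the two balls shows that $w_i=1-u_i\to1-U_0$ locally uniformly. By \eqref{alpha} and interior estimates, $w_i\to\frac13$ in $C^{1,\alpha}(\partial B_a)$.

Given a metric, a function $\beta$ on $\partial B_a$ and a number $\mu$, consider the following problem. Find $\psi\in C^{1,\alpha}(S)$ and a harmonic function $W$ on the shell between the graph of $\psi$ and $\partial B_a$ with
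\[
W=\beta\ \text{ on }\partial B_a,\qquad W=0\ \text{ and }\ |\nabla W|=\mu\ \text{ on the graph}.
\]
For the data $(\delta,\frac13,n-2)$, a solution is $\psi=0$. The linearization in $\psi$ is $(n-2)(\mathcal T_a-(n-1))$, where $\mathcal T_a$ is the Dirichlet-to-Neumann map of the shell with zero values on $\partial B_a$. The least eigenvalue of $\mathcal T_a$ is $(n-2)/(1-a^{2-n})=3(n-2)>n-1$. As in Lemma \ref{LS}, the problem has a small solution for all nearby data, depending continuously on them.

Fix a small $t_0>0$. For large $i$ and $|t|\leq t_0$, let $W_t$ solve the problem with data $(\rho_i^{-2}g,\,w_i+t,\,\mu_i-t)$. Let $A_t$ be its open shell and $\Gamma_t$ the inner boundary. For a radial Euclidean solution the inner radius $r$ is determined by $(n-2)\beta/\mu=r-\frac23r^{n-1}$, and the right side decreases near $r=1$. So, as $i\to\infty$, $\Gamma_{-t_0}$ tends to a sphere of radius greater than $1$, and $\Gamma_{t_0}$ to a sphere of radius less than $1$.

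Let $A$ be the part of $\{w_i>0\}$ inside $\partial B_a$. For large $i$, the set $\overline{A_{-t_0}}$ misses $K_i$. Increase $t$, and suppose that $\Gamma_t$ first meets $K_i$ at some $t<0$. Then $A_t\subset A$, and the maximum principle gives $W_t\leq w_i$ in $A_t$. At the contact point a $C^1$ extension of $W_t$ has slope $\mu_i-t>\mu_i$. This contradicts Definition \ref{weak}, so $A_0\subset A$.

In the same way, $A\subset A_{t_0}$ and $\overline A$ misses $\Gamma_{t_0}$. Decrease $t$. A first contact at some $t>0$ would give $w_i\leq W_t$ in $A$, with slope $\mu_i-t<\mu_i$ at the contact point. This is again impossible. Therefore $A=A_0$, and $\partial K_i$ is the graph of a function $\psi_i\to0$ in $C^{1,\alpha}(S)$.

Over the sphere of radius $1+t$ and center $e$, this hypersurface is the graph of
\[
\psi_i-t-e\cdot y+O\big((|t|+|e|)(|t|+|e|+\|\psi_i\|_{C^1})\big).
\]
Brouwer's theorem gives $(t_i,e_i)\to0$ for which this function is orthogonal to the affine functions. Its $C^{1,\alpha}$ norm still tends to zero. With this center and radius, $K_i$ gives a small solution of \eqref{reduced} with $\Lambda=0$. The uniqueness in Lemma \ref{LS} and the uniqueness of the zero of \eqref{Lambda} complete the proof.
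\end{proof}

To reach the situation of Lemma \ref{trap}, we adapt the $P$-function proofs of Reichel's theorem \cite{GS,Pog}.

\begin{proof}[Proof of Theorem \ref{foliation} (ii)]
Let $K_i$ be critical capacitors with $M_{\theta\rho_i}\subset K_i\subset M_{\rho_i}$ and $\rho_i\to\infty$. It suffices to show that a subsequence lies in the family. Replace $g$ by the fill-in $g_{\theta\rho_i}$, which changes nothing outside $K_i$, and rescale by $\rho_i$. We obtain $B_\theta\subset K_i\subset\overline{B_1}$ and metrics $\gamma_i$ on $\R^n$ with
\[
|\partial^j(\gamma_i-\delta)|\leq\eps_i(1+|y|)^{-\tau-j}\quad(j\leq2),\qquad\eps_i\to0.
\]
Let $u_i$ be the potential and $\mu_i=(n-2)/r_i$ its slope on $\partial K_i$. For small fixed $c>0$, the decreasing functions $|y|^{2-n}(1\pm c|y|^{-\tau})$ are sub- and superharmonic, respectively, on $\{|y|\geq\theta\}$. Normalize them to be $1$ on the largest centered sphere inside $K_i$ and on the smallest one around $K_i$. Comparison shows that $\mu_i$ and $|y|^{n-2}u_i$ (off $K_i$) lie between positive constants. We may assume $r_i\to r\in(0,\infty)$.

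\textbf{Step 1: a mean curvature bound.} Put $b=u_i^{-1/(n-2)}$ and $Q=|\nabla b|^2$. Off $K_i$, the function $b$ is comparable to $|y|$ and satisfies $\Delta b=(n-1)Q/b$. For each $i$, $Q$ is bounded by interior gradient estimates. Let $\mathcal P=\Delta-2(n-2)b^{-1}\langle\nabla b,\nabla\cdot\rangle$. Bochner's formula gives (compare \cite{Col})
\begin{equation}\label{Bochner}
\mathcal PQ=\frac{|\nabla^2b^2-2Q\gamma_i|^2}{2b^2}+2\Ric(\nabla b,\nabla b),\qquad\mathcal Pb^p=p(p+2-n)b^{p-2}Q.
\end{equation}
Since $|\Ric|\leq C\eps_ib^{-2-\tau}$, for a suitable constant $C_1$ the bounded function
\[
Z=r_i^{-2}-Q+C_1\eps_i(1-b^{-\tau})
\]
satisfies $\mathcal PZ\leq0$. It vanishes on $\partial K_i$. The function $b^{n-2}-1$ also vanishes there, is annihilated by $\mathcal P$, and tends to infinity. Adding small multiples of it to $Z$, we find $Z\geq0$.

Fix $b_0>1$ so large that $\{b=b_0\}\subset\{|y|\geq2\}$ for all $i$, and let $t_i=\min_{\{b=b_0\}}Z$. Then $Z\geq t_i(b^{n-2}-1)/(b_0^{n-2}-1)$ on $\{1<b<b_0\}$. On $\partial K_i$, with mean curvature $H$, we have $\partial_\nu Q=2r_i^{-2}((n-1)/r_i-H)$. Taking normal derivatives gives
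\begin{equation}\label{H}
H\geq\frac{n-1}{r_i}+ct_i-C\eps_i=:\frac{n-1}{r_i'}
\end{equation}
with a uniform $c>0$.

\textbf{Step 2: the bound is almost attained.} We have $\capa(K_i)=\mu_i|\partial K_i|$. The position field $X=y$ satisfies $\nabla X=\mathrm{Id}+O(\eps_i)$. Integrating the divergence of $2\langle X,\nabla u_i\rangle\nabla u_i-|\nabla u_i|^2X$ outside $K_i$ gives
\[
(n-2+o(1))\capa(K_i)=(n+o(1))\mu_i^2|K_i|.
\]
Thus $|K_i|/|\partial K_i|\to r/n$. Let $d_i\leq2$ be the inradius of $K_i$, and choose $\eta_i\downarrow0$ with $\Ric\geq-(n-1)\eta_i^2$. By \eqref{H} and the Heintze--Karcher inequality \cite{HK},
\[
\frac{|K_i|}{|\partial K_i|}\leq\int_0^{d_i}\Big(\cosh\eta_it-\frac{\sinh\eta_it}{\eta_ir_i'}\Big)_+^{n-1}dt\leq\int_0^{d_i}\Big(1-\frac t{r_i'}\Big)_+^{n-1}dt+o(1).
\]
The last integral is at most $r_i'/n$. It follows that $t_i\to0$, and then that $\liminf d_i\geq r$.

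\textbf{Step 3: the limit is a ball.} Since $Z\geq0$, the functions $b$, extended by $1$ on $K_i$, are uniformly Lipschitz. A subsequence converges locally uniformly to some $b_\infty$, and in $C^1_{loc}$ on $\{b_\infty>1\}$. On this set $b_\infty^{2-n}$ is harmonic. The set contains a neighborhood of infinity and has no bounded component by the maximum principle, so it is connected.

We have $|\nabla b_\infty|\leq1/r$ there, with equality at some point because $t_i\to0$. By \eqref{Bochner} and the strong maximum principle, $|\nabla b_\infty|=1/r$ and $\nabla^2b_\infty^2=2r^{-2}\delta$ on $\{b_\infty>1\}$. Hence $b_\infty=\max\{1,|y-z|/r\}$ for some $z$. Therefore $K_i\subset B_{r+o(1)}(z)$ and $|z|\leq r-\theta$. As $\liminf d_i\geq r$, we also have $B_{r-o(1)}(z)\subset K_i$. Lemma \ref{trap} applies with radii $r\rho_i$ and $\xi=z/r$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
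From now on $m>0$. We first use the conformal metric $\tilde g$ to center every competitor that does as well as the leaves. This is the capacitary version of \cite[Proposition 4.1]{Yu}.

\begin{pro}\label{center}
Let $\rho_i\to\infty$. Let $u_i\in\D$ take values in $[0,1]$ and equal $1$ on measurable sets $K_i$ of volume $v_i=(1+o(1))\omega\rho_i^n/n$. If $\E_g(u_i)\leq c(v_i)$, then
\[
u_i(\rho_i\,\cdot)\to U_0\qquad\text{in }L^{\frac{2n}{n-2}}(\{|y|\geq\tfrac18\}).
\]
\end{pro}

\begin{proof}
Define $U_i(y)=\chi(\rho_i^{1/2}|y|)u_i(\rho_iy)$ on $\R^n$, and let $K_i'=\rho_i^{-1}(K_i\setminus M_{\sqrt{\rho_i}})$. The energy of the cutoff tends to zero. So the Euclidean energy of $U_i$ is at most $\kappa+o(1)$, while $U_i=1$ on $K_i'$ and $|K_i'|\to|B_1|$.

The Euclidean isocapacitary inequality is stable \cite{FMP}: open sets whose volume and capacity tend to those of $B_1$ converge to $B_1$ in measure after translations. Apply this to the sets where smooth approximations of $U_i$ exceed $1-o(1)$. We obtain $\xi_i$ with $|K_i'\triangle B_1(\xi_i)|\to0$. Any weak limit of $U_i(\cdot+\xi_i)$ equals $1$ on $B_1$ and has energy at most $\kappa$. Hence it is $U_0$, and the convergence is strong in energy. It remains to show that $\xi_i\to0$.

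Pass to a subsequence with $\xi_i\to\xi\in\R^n\cup\{\infty\}$. If $\xi=\infty$, then $G(\xi)$ and the integrals involving $\xi$ below are read as $0$. Recall that $f\leq0$ and $\rho^{n-2}f(\rho y)\to-\frac m{n-2}|y|^{2-n}$ locally uniformly for $y\neq0$. By Fatou's lemma,
\begin{align*}
\E_{\tilde g}(u_i)&=\E_g(u_i)-\int_M(1-e^{(n-2)f})|\nabla u_i|^2\\
&\leq\E_g(u_i)-m\int|y|^{2-n}|\nabla U_0(y-\xi)|^2+o(1).
\end{align*}
Since $|f|\leq C|x|^{2-n}$ on the end and $|y|^{2-n}\in L^1+L^\infty$,
\[
|K_i|_{\tilde g}=v_i-\frac{nm}{n-2}\rho_i^2\int_{B_1(\xi)}|y|^{2-n}+o(\rho_i^2).
\]
We have $\rho_i^2c_0'(v_i)\to(n-2)^2$. So Corollary \ref{sharp} yields
\[
\E_g(u_i)\geq c_0(v_i)+m\int|y|^{2-n}\big(|\nabla U_0|^2-n(n-2)\mathbf 1_{B_1}\big)(y-\xi)\,dy-o(1).
\]
By \eqref{G}, the function in parentheses is $\frac12\Delta G$. Hence the integral equals $-\frac\kappa2G(\xi)$. Comparing with \eqref{leafcap}, we get $mG(\xi)\geq mG(0)$. This forces $\xi=0$.
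\end{proof}

To obtain minimizers we replace the volume constraint by a penalty, in the spirit of \cite{AAC}. The energy comparisons in Step 3 are of the kind used in \cite{AC,DS}.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $K_i^*$ be compact sets with
\[
|K_i^*|=V_i=\omega\rho_i^n/n\to\infty,\qquad\capa(K_i^*)\leq c(V_i).
\]
It suffices to show that, for large $i$, $K_i^*$ is the union of a set of zero capacity and the member of $\{\Omega_\rho\}$ with volume $V_i$.

\textbf{Step 1: the penalized problem.} For a small $\eta=\eta(n)>0$, put
\[
p_i(v)=-c(v)+\rho_i^{n-2}(v/V_i-1)^2\qquad\text{for }|v/V_i-1|\leq\eta.
\]
By Lemma \ref{profile}, $-\rho_i^2p_i'$ lies between positive constants on this interval. Extend $p_i$ continuously to $[0,\infty)$, as a constant to the right, and as an affine function with $p_i(0)=\rho_i^{n-2}$ to the left. Then $p_i$ is bounded, nonincreasing and $C\rho_i^{-2}$-Lipschitz. Choose $R_i\geq3\rho_i$ with $K_i^*\subset M_{R_i}$, and define
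\[
F_i(u)=\E_g(u)+p_i\big(|\{u\geq1\}\cap M_{R_i}|\big),\qquad u\in\D.
\]
The volume appearing here is upper semicontinuous under almost everywhere convergence. So $F_i$ has a minimizer, and truncation shows that minimizers take values in $[0,1]$. Moreover
\begin{equation}\label{nonpos}
\min F_i\leq F_i(u_{K_i^*})\leq0.
\end{equation}
Let $u_i$ be any sequence of minimizers and $v_i=|\{u_i=1\}\cap M_{R_i}|$. We shall prove that $u_i$ is the potential of some $\Omega_\rho$ for large $i$.

\textbf{Step 2: uniform convergence.} By \eqref{nonpos}, $0\leq\E_g(u_i)\leq-p_i(v_i)\leq C\rho_i^{n-2}$. The form of $p_i$ near $0$ bounds $v_i/V_i$ away from zero, and the Sobolev inequality bounds it above. Since $\E_g\geq\E_{\tilde g}$, Corollary \ref{sharp} gives $\E_g(u_i)\geq(1-o(1))c_0(v_i)$. Thus $(c_0+p_i)(v_i)\leq o(\rho_i^{n-2})$.

The functions $t\mapsto\rho_i^{2-n}(c_0+p_i)(tV_i)$ converge uniformly. The limit is $(t-1)^2$ for $|t-1|\leq\eta$. It increases for $t\geq1+\eta$, and it is concave on $[0,1-\eta]$ with positive values at both ends. Hence $v_i/V_i\to1$ and $\E_g(u_i)\leq c(v_i)$, so Proposition \ref{center} applies. Also
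\[
\mu_i^2:=-\rho_i^2p_i'(v_i)\to(n-2)^2.
\]

From now on we use the coordinate $y=x/\rho_i$ and the metric $\rho_i^{-2}g$, and write $w=1-u_i$. Let $B_R\subset\{|y|\geq\frac18\}$ be a ball of radius $R\leq1$, and let $\bar w$ be the harmonic replacement of $w$ in it. Minimality gives $\int_{B_R}|\nabla(w-\bar w)|^2\leq CR^n$. So for concentric balls,
\[
\int_{B_r}|\nabla w|^2\leq C\Big(\frac rR\Big)^n\int_{B_R}|\nabla w|^2+CR^n\qquad(r\leq R).
\]
By iteration and Morrey's lemma, the functions $w$ are uniformly $\frac12$-H\"older on $\{|y|\geq\frac14\}$. With Proposition \ref{center}, this shows that $w\to1-U_0$ uniformly there. In particular $\{u_i=1\}\subset M_{(1+o(1))\rho_i}$. Moreover $w$ is harmonic on $\{w>0\}\cap\{|y|>\frac14\}$.

\textbf{Step 3: two comparison principles.} Let $O\subset\{\frac14<|y|<2\}$ be a ball or cylinder whose diameter is less than a small fixed number. Let $\lambda_-$ and $\lambda_+$ be the least and greatest values of $-\rho_i^2p_i'(v)$ for $|v-v_i|\leq\rho_i^n|O|$. They lie between positive constants. For fixed $i$ they tend to $\mu_i^2$ as $O$ shrinks. We claim the following for $\phi\in C^\infty(\overline O)$.
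\begin{enumerate}
\item[(a)] Suppose $\Delta\phi\geq0$ and $|\nabla\phi|^2>\lambda_+$ in $O$. If $\phi\leq w$ on $\partial O$, then $\phi\leq w$ in $O$.
\item[(b)] Suppose $\Delta\phi\leq0$ on $\{\phi>0\}$ and $|\nabla\phi|^2+2(\Delta\phi)_+<\lambda_-$ on $\{\phi\leq0\}$. If $w\leq\phi_+$ on $\partial O$, then $w\leq\phi_+$ in $O$.
\end{enumerate}

For (a), put $z=(\phi-w)_+$ and $A=\{w=0<\phi\}$. Comparing $w$ with $w+z$ gives
\[
\lambda_+|A|\geq\int_O\big(|\nabla w|^2-|\nabla(w+z)|^2\big)=\int_O\big(|\nabla z|^2+2z\Delta\phi\big)\geq\int_O|\nabla z|^2\geq\int_A|\nabla\phi|^2.
\]
So $|A|=0$, and then $z=0$.

For (b), put $z=(w-\phi_+)_+$ and $A=\{\phi\leq0<w\}$. Comparing $w$ with $w-z$ and using $z\leq1$, we get
\begin{align*}
-\lambda_-|A|&\geq\int_O\big(|\nabla w|^2-|\nabla(w-z)|^2\big)\\
&=\int_{\{z>0\}}|\nabla(w-\phi)|^2-\int_A|\nabla\phi|^2-2\int_Oz\Delta\phi\\
&\geq\int_{\{z>0\}}|\nabla(w-\phi)|^2-\int_A\big(|\nabla\phi|^2+2(\Delta\phi)_+\big).
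\end{align*}
Again $|A|=0$, and then $z=0$.

\textbf{Step 4: there are no holes.} Let $O$ be a small ball in $\{\frac14<|y|<1\}$. Choose a smooth function $\phi_0$ that is negative near the center, positive on $\partial O$, and has negative Euclidean Laplacian on $\{\phi_0\geq0\}$. A small fixed multiple of $\phi_0$ satisfies the hypotheses of (b) for large $i$, because $w\to0$ uniformly on $\overline O$. So $w$ vanishes on a fixed neighborhood of the center.

By covering, $w=0$ on $\{\frac12\leq|y|\leq1-o(1)\}$. Replacing $u_i$ by $1$ on all of $M_{\rho_i/2}$ does not increase the penalty. It lowers the energy unless $u_i$ is already $1$ there. Therefore
\[
M_{(1-o(1))\rho_i}\subset\{u_i=1\}\subset M_{(1+o(1))\rho_i}.
\]

\textbf{Step 5: the slope condition.} Fix a large $i$ and a point of $\partial\{w>0\}$. Let $\phi$ be a test function as in Definition \ref{weak}. In normal coordinates $(y',y_n)$ at the point we may assume $\phi=\mu'y_n+o(|y|)$ with $\mu'>0$. Suppose the slope condition with $\mu_i$ fails, and choose $\mu''$ strictly between $\mu'$ and $\mu_i$. On $O=\{|y'|<r,\ |y_n|<\epsilon r\}$ consider
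\[
\phi^\pm=\mu''(y_n\pm q),\qquad q=\epsilon^2\Big(\frac r4+\frac{ny_n^2-|y'|^2}r\Big).
\]
Choose first $\epsilon$ and then $r$ small. Then $\pm\Delta\phi^\pm>0$, and $|\nabla\phi^\pm|$ is as close to $\mu''$ as we wish. We have $|q|\leq\epsilon^2r$ on $O$, and $q\leq-\epsilon^2r/2$ on its lateral boundary.

If $\phi\leq w$ and $\mu'>\mu_i$, these bounds give $\phi^+\leq\max\{\phi,0\}\leq w$ on $\partial O$. By (a), $w(0)\geq\phi^+(0)>0$, which is false. If $w\leq\phi_+$ and $\mu'<\mu_i$, they give $w\leq\max\{\phi^-,0\}$ on $\partial O$. By (b), $w$ vanishes near $0$, which is also false. Hence, in the original scale, $u_i$ is a weak solution with slope $\mu_i/\rho_i$.

\textbf{Step 6: conclusion.} By Lemma \ref{trap}, for large $i$ the function $u_i$ is the potential of the member of $\{\Omega_\rho\}$ with volume $v_i$. Thus
\[
F_i(u_i)=\rho_i^{n-2}(v_i/V_i-1)^2.
\]
By \eqref{nonpos}, $v_i=V_i$ and $\min F_i=0$. So $u_{K_i^*}$ is itself a sequence of minimizers, and the argument applies to it. It is therefore the potential of the member $\Omega$ with volume $V_i$. In particular $\capa(K_i^*)=c(V_i)$.

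The potential of $\Omega$ is less than $1$ off $\Omega$. Hence $K_i^*\setminus\Omega$ has zero capacity, and so zero volume. Since $K_i^*$ is closed and $|K_i^*|=|\Omega|$, it contains $\Omega$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAC} N. Aguilera, H. W. Alt and L. A. Caffarelli, \emph{An optimization problem with volume constraint}, SIAM J. Control Optim. 24 (1986).
\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).
\bibitem{Ben} L. Benatti, \emph{The equivalence of isocapacitary notions of mass}, arXiv:2511.11155.
\bibitem{BFM} L. Benatti, M. Fogagnolo and L. Mazzieri, \emph{Nonlinear isocapacitary concepts of mass in 3-manifolds with nonnegative scalar curvature}, SIGMA 19 (2023).
\bibitem{Caf} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana 3 (1987).
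\bibitem{CESY} O. Chodosh, M. Eichmair, Y. Shi and H. Yu, \emph{Isoperimetry, scalar curvature, and mass in asymptotically flat Riemannian 3-manifolds}, Comm. Pure Appl. Math. 74 (2021).
\bibitem{Col} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012).
\bibitem{DS} D. De Silva and O. Savin, \emph{Almost minimizers of the one-phase free boundary problem}, Comm. Partial Differential Equations 45 (2020).
\bibitem{EK} M. Eichmair and T. Koerber, \emph{Foliations of asymptotically flat manifolds by stable constant mean curvature spheres}, arXiv:2201.12081.
\bibitem{EM} M. Eichmair and J. Metzger, \emph{Unique isoperimetric foliations of asymptotically flat manifolds in all dimensions}, Invent. Math. 194 (2013).
\bibitem{FMR} M. M. Fall, I. A. Minlend and J. Ratzkin, \emph{Foliation of an asymptotically flat end by critical capacitors}, arXiv:2007.05323.
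\bibitem{FJ} N. Fusco and V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014).
\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, \emph{Stability estimates for certain Faber--Krahn, isocapacitary and Cheeger inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009).
\bibitem{GS} N. Garofalo and E. Sartori, \emph{Symmetry in exterior boundary value problems for quasilinear elliptic equations via blow-up and a priori estimates}, Adv. Differential Equations 4 (1999).
\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978).
\bibitem{HY} G. Huisken and S.-T. Yau, \emph{Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature}, Invent. Math. 124 (1996).
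\bibitem{J} J. L. Jauregui, \emph{ADM mass and the capacity-volume deficit at infinity}, arXiv:2002.08941.
\bibitem{JL} J. L. Jauregui and D. A. Lee, \emph{Lower semicontinuity of mass under $C^0$ convergence and Huisken's isoperimetric mass}, J. Reine Angew. Math. 756 (2019).
\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977).
\bibitem{Maz} V. Maz'ya, \emph{Sobolev spaces}, second edition, Springer, 2011.
\bibitem{Nerz} C. Nerz, \emph{Foliations by stable spheres with constant mean curvature for isolated systems without asymptotic symmetry}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{Pog} G. Poggesi, \emph{Radial symmetry for $p$-harmonic functions in exterior and punctured domains}, Appl. Anal. 98 (2019).
\bibitem{Rei} W. Reichel, \emph{Radial symmetry for elliptic boundary-value problems on exterior domains}, Arch. Rational Mech. Anal. 137 (1997).
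\bibitem{Yu} H. Yu, \emph{Isoperimetry for asymptotically flat 3-manifolds with positive ADM mass}, arXiv preprint, August 2020.
\end{thebibliography}

\end{document}
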